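\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ff}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathbf W}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Ekedahl-Oort strata for $\mathsf{GU}(q-2,2)$ via marked permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14G35, 05A05}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Andrews, Bhamidipati, Fox, Goodson, Groen and Nair on the Ekedahl-Oort strata of the $\mathsf{GU}(q-2,2)$ Shimura variety at an inert prime. These theorems concern closure relations, product maps, and the forgetful map to the Siegel modular variety. We encode a stratum as a permutation with two marked points, and each proof comes down to writing down a total order and checking that a map is monotone.
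\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the unitary Shimura variety $\M(a,b)$ in characteristic $p$, for an odd inert prime $p$. Its points are abelian varieties of dimension $q=a+b$ with additional structure, and sorting them by their $p$-torsion gives the Ekedahl-Oort stratification. Moonen \cite{Moonen01} indexed the strata by Weyl group cosets. This indexing makes the dimension of a stratum easy to read off. It is harder to read off which strata lie in its closure, or where it goes under a map of Shimura varieties.

The strata in signature $(q-1,1)$ are described in \cite{BW,VollaardWedhorn}. In signature $(q-2,2)$, Andrews, Bhamidipati, Fox, Goodson, Groen and Nair \cite{ABF24} established two families of closure relations and computed the effect on strata of the product maps and of the forgetful map. Their main results are Theorems 3.11, 3.17, 4.10, 4.16 and 5.2 of \cite{ABF24}, and we prove all five in full. The original proofs multiply explicit words in simple reflections, and build canonical filtrations by iterating $F$ and $V^{-1}$ case by case. Neither computation is needed here.

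First, in Section~\ref{sec:eo}, we encode each stratum as a permutation of $q$ points, $b$ of which are marked. Lemma~\ref{lem:insert} says how the marks move when unmarked points are added. The closure relations (Theorem~\ref{thm:closure}) follow by cutting out an unmarked $2$-cycle and putting it back in the middle.

Second, in Section~\ref{sec:prod}, we treat the product maps. The product of two strata of signatures $(m,1)$ and $(n,1)$ is found by interleaving two cycles (Theorem~\ref{thm:1x1}). The product with $\M(n,0)$ is another consequence of Lemma~\ref{lem:insert}, and we obtain it in every signature (Theorem~\ref{thm:bx0}).

Third, in Section~\ref{sec:smv}, we treat the forgetful map (Theorem~\ref{thm:siegel}). Four counts suffice to show that an ordering of the standard basis gives a final filtration.

Our method has several antecedents. Describing a mod-$p$ Dieudonn\'e module by labelled cycles is due to Kraft \cite{Kraft}, and the monotonicity of $F$ and $V$ on a standard basis is noted by Moonen \cite[\S2.2]{Moonen04}. For group schemes without additional structure, Higuchi and Harashita \cite{HH,Higuchi} compute direct sums by sorting binary expansions, and construct specializations by exchanging two entries of a sequence. Our Lemma~\ref{lem:exchange} is a unitary version of that exchange. Permutations that decrease on each of several blocks appear in the variants \cite{Steinhardt,GRR} of the Gessel-Reutenauer bijection \cite{GR}, as do the doubled odd cycles of Lemma~\ref{lem:splice}. Shimada \cite{Shimada} uses related combinatorics for the Siegel modular variety.

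Closest to our setting, the sequel \cite{ABF26} to \cite{ABF24} classifies the indecomposable strata in any signature by Kraft words, and gives an algorithm that converts words into cosets. Yan and Zhang \cite[Theorem B]{YZ} prove the case $b=n=1$ of Theorem~\ref{thm:bx0}. The proofs below reach the closed formulas with no sorting algorithm and no classification of indecomposables. They rely only on the general facts recalled in Sections~\ref{sec:background} and~\ref{sec:smvbackground}, which are also the starting point of \cite{ABF24}.

\section{Background}\label{sec:background}

\subsection{Unitary Shimura Varieties}

Let $p>2$ be inert in an imaginary quadratic field $K$, and let $\kk=\overline{\ff}_p$. For $a,b\geq0$ and $q=a+b$, we write $\M(a,b)$ for the fiber at $p$ of Kottwitz's moduli space \cite{Kottwitz} of $q$-dimensional abelian varieties $A$ with an $\mathcal O_K$-action of signature $(a,b)$, a compatible prime-to-$p$ polarization, and a level structure. At a $\kk$-point, the contravariant Dieudonn\'e module of $A[p]$ is a $\kk$-vector space $N$ with a Frobenius-linear operator $F$ and an inverse-Frobenius-linear operator $V$. The action of $\mathcal O_K/(p)=\ff_{p^2}$ gives a grading $N=N_1\oplus N_2$.

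\subsection{Weyl Group Cosets}

Write $[n]=\{1,\dots,n\}$. Let $W_J\subseteq\mathfrak S_q$ be the stabilizer of $[b]$. Let $w_0$ reverse $[q]$, and let $w_{0,J}$ reverse each of $[b]$ and $[q]\setminus[b]$. For a $b$-element set $U\subseteq[q]$, let $\gamma_U\in\mathfrak S_q$ map $U$ onto $[b]$ and be increasing on $U$ and on its complement. These permutations form the set $\W(a,b)$ of minimal-length representatives of $W_J\backslash\mathfrak S_q$. We omit braces in subscripts, as in $\gamma_{u,v}$, where always $u<v$.

\begin{theorem}[{Moonen \cite[4.9 and Theorem 6.7]{Moonen01}}]\label{thm:moonen}
The Ekedahl-Oort strata of $\M(a,b)$ are indexed by $\W(a,b)$. A $\kk$-point lies in the stratum of $\gamma$ if and only if its graded Dieudonn\'e module is isomorphic to the following \textbf{standard object} $N_\gamma$. Put $(w_1,w_2)=(\gamma,w_0\gamma w_0)$ and $(d_1,d_2)=(b,a)$. For $i\in\mathbb Z/2$, the $i$th graded piece has basis $e_{i,1},\dots,e_{i,q}$, and the nonzero values of $F$ and $V$ on the basis are
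\begin{equation}\label{eq:moonen}
Fe_{i,j}=e_{i+1,\,w_i(j)-d_i}\quad\text{if }w_i(j)>d_i,\qquad
Ve_{i+1,\,q-d_i+w_i(j)}=e_{i,j}\quad\text{if }w_i(j)\leq d_i.
\end{equation}
\end{theorem}

The \textbf{closure order} on $\W(a,b)$, due to He \cite{He}, is defined by declaring $\gamma'\preccurlyeq\gamma$ if
\begin{equation}\label{eq:he}
h\gamma' w_{0,J}h^{-1}w_{0,J}\leq\gamma\quad\text{for some }h\in W_J,
\end{equation}
where $\leq$ is the Bruhat order. By \cite[Theorem 1.2]{ViehmannWedhorn}, this holds exactly when the stratum of $\gamma'$ lies in the closure of the stratum of $\gamma$. About the Bruhat order we need only that $w\cdot(z\ x)<w$ whenever $z<x$ and $w(z)>w(x)$.

\section{Structure of the Ekedahl-Oort Strata}\label{sec:eo}

In this section we rewrite the standard objects in terms of marked permutations and deduce the closure relations.

\subsection{Marked Permutations \& Standard Objects}

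\begin{definition}
A \textbf{marked permutation} is a finite set $X$ with a permutation $\sigma$ and a subset $U$ of \textbf{marked} points. An isomorphism is a bijection respecting $\sigma$ and $U$. A total order on $X$ is \textbf{standard} if $\sigma(U)$ is an initial segment and $\sigma$ is decreasing both on $U$ and on $X\setminus U$.

The graded Dieudonn\'e module $N(X)$ has basis $(e_x)_{x\in X}$ in degree $1$ and $(f_x)_{x\in X}$ in degree $2$. The nonzero values of $F$ and $V$ on the basis are
\begin{equation}\label{eq:module}
Fe_x=f_{\sigma x},\quad Ve_{\sigma x}=f_x\quad(x\notin U),\qquad\qquad
Ff_x=e_{\sigma x},\quad Vf_{\sigma x}=e_x\quad(x\in U).
\end{equation}
\end{definition}

Clearly $N(X\sqcup Y)=N(X)\oplus N(Y)$. For $U\subseteq[q]$, the only permutation for which the usual order on $[q]$ is standard is $\sigma_U=w_{0,J}\gamma_U$. We put $X_U=([q],\sigma_U,U)$. On unmarked points,
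\begin{equation}\label{eq:sigma}
\sigma_U(x)=q+1-x+|U\cap[x]|.
\end{equation}
When $q=n$ and $U$ is empty we get the unmarked reversal of $[n]$, which we call $R_n$.

\begin{lemma}\label{lem:standard}
If $X$ has a standard order in which the marked points occupy the set of positions $U$, then $X\cong X_U$ and $N(X)\cong N_{\gamma_U}$.
\end{lemma}

\begin{proof}
Numbering the points in order identifies $X$ with $X_U$. In $N_{\gamma_U}$, put $e_x=e_{1,x}$ and $f_x=e_{2,q+1-x}$. We have $w_2(q+1-x)=q+1-\gamma_U(x)$, while $\sigma_U(x)$ equals $b+1-\gamma_U(x)$ on $U$ and $q+b+1-\gamma_U(x)$ off $U$. These substitutions turn \eqref{eq:moonen} into \eqref{eq:module}.
\end{proof}

To find the stratum of $N(X)$, it is therefore enough to exhibit one standard order. The next lemma does this after unmarked points are added. For $U=\{u_1<\dots<u_b\}\subseteq[q]$, define
\begin{equation}\label{eq:shift}
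U^{+n}=\{u_i\mid 2u_i\leq q+i\}\cup\{u_i+n\mid 2u_i>q+i\}\subseteq[q+n].
\end{equation}
We call the marked points of the second kind \textbf{shifted}.

\begin{lemma}\label{lem:insert}
There are a marked permutation $Y$ and an $\epsilon\in\{0,1\}$ such that
\[X_U\cong Y\sqcup R_\epsilon\qquad\text{and}\qquad X_{U^{+n}}\cong Y\sqcup R_{n+\epsilon}.\]
Moreover $X_U\sqcup R_2\cong X_{U^{+2}}$, by an isomorphism that keeps the marked points in order and puts $R_2$ to the left of the shifted ones.
\end{lemma}

\begin{proof}
The function $g(x)=2x-|U\cap[x]|$ rises from $g(0)=0$ to $g(q)\geq q$, by $1$ at each marked point and by $2$ at each unmarked point. Let $r\leq q$ be maximal with $g(r)\leq q$. Then $g(r)=q-\epsilon$ with $\epsilon\in\{0,1\}$. If $\epsilon=1$, the point $r+1$ is unmarked, and it is fixed by \eqref{eq:sigma}. So $[q]$ is a union of consecutive intervals $L<R_\epsilon<H$ with $L=[r]$.

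The interval $L$ has $g(r)-r=|H|$ unmarked points. They are the smallest unmarked points, so $\sigma_U$ maps them onto $H$. It must then map all other points of $Y=L\cup H$ into $L$. Hence the order $L<R_{n+\epsilon}<H$ on $Y\sqcup R_{n+\epsilon}$ is standard. Its marked positions form $U^{+n}$, because $u_i\in L$ if and only if $g(u_i)=2u_i-i\leq q$. The last assertion follows from $R_{2+\epsilon}\cong R_\epsilon\sqcup R_2$.
\end{proof}

\subsection{The Closure Order}

Let $t$ be the transposition of a marked point $x$ and an unmarked point $z$ of $(X,\sigma,U)$. We write $Xt$ for the marked permutation $(X,\sigma t,tU)$, so that $(Xt)t=X$.

\begin{lemma}\label{lem:exchange}
Let $t=(x\ z)$ with $x\in U$ and $z\in[q]\setminus U$.
\begin{enumerate}[label=(\alph*)]
\item If $z<x$ and $X_Ut\cong X_{U'}$, then $\gamma_{U'}\preccurlyeq\gamma_U$.
\item Suppose that $\sigma_U$ maps $z\mapsto y\mapsto x$ with $y$ unmarked, and that no marked point lies strictly between $x$ and $z$. Then $X_Ut=Y\sqcup\{x,y\}$, where $\{x,y\}\cong R_2$ and the usual order on $Y=[q]\setminus\{x,y\}$ is standard.
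\end{enumerate}
\end{lemma}

\begin{proof}
(a) An isomorphism is a $g\in\mathfrak S_q$ with $g\sigma_{U'}g^{-1}=\sigma_Ut$ and $gU'=tU$. Both $\sigma_{U'}$ and $\sigma_Ut$ map their marked points onto $[b]$, so $g\in W_J$. For $h=w_{0,J}gw_{0,J}$ we get
\[h\gamma_{U'}w_{0,J}h^{-1}w_{0,J}=w_{0,J}\,g\sigma_{U'}g^{-1}=\gamma_Ut.\]
This is smaller than $\gamma_U$, since $z<x$ and $\gamma_U(z)>b\geq\gamma_U(x)$.

(b) The permutation $\sigma_Ut$ swaps $x$ and $y$, and it agrees with $\sigma_U$ on the unmarked points of $Y$. It maps $tU$ decreasingly onto $[b]$, because $t\colon tU\to U$ is increasing.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.11 and 3.17]{ABF24}}]\label{thm:closure}
The following relations hold in $\W(q-2,2)$.
\begin{enumerate}
\item If $2u<q$ and $u+v\geq q+3$, then $\gamma_{u+1,v-2}\preccurlyeq\gamma_{u,v}$.
\item If $u\geq3$, $2v>q+2$ and $u+v\leq q+2$, then $\gamma_{u-2,v+1}\preccurlyeq\gamma_{u,v}$.
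\end{enumerate}
\end{theorem}

\begin{proof}
(1) Note that $v-2\geq q+1-u>u+1$. In $X_{u+1,v-2}$ we have $v\mapsto q+3-v\mapsto v-2$ by \eqref{eq:sigma}, because $q+3-v\leq u$. For $t=(v-2\ \ v)$, Lemma~\ref{lem:exchange}(b) gives $X_{u+1,v-2}\,t\cong Y\sqcup R_2$, where $Y$ has $q-2$ points in standard order, marked in positions $u$ and $v-2$. Since $2u\leq q-1$ and $2(v-2)>q$, only the second mark is shifted in Lemma~\ref{lem:insert}. Thus $X_{u+1,v-2}\,t\cong X_{u,v}$, by an isomorphism taking $v$ to $v$ and $v-2$ to an unmarked point $z<v$. Undoing the exchange gives $X_{u+1,v-2}\cong X_{u,v}(v\ z)$, and Lemma~\ref{lem:exchange}(a) applies.

(2) In $X_{u,v}$ we have $u-2\mapsto q+3-u\mapsto u$, because $q+3-u>v$. For $t=(u\ \ u-2)$, Lemma~\ref{lem:exchange}(b) gives $X_{u,v}\,t\cong Y\sqcup R_2$, with $Y$ marked in positions $u-2$ and $v-1$. Since $2(u-2)\leq q-1$ and $2(v-1)>q$, Lemma~\ref{lem:insert} gives $X_{u,v}\,t\cong X_{u-2,v+1}$. Again Lemma~\ref{lem:exchange}(a) applies.
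\end{proof}

For example, take $q=5$ and underline the marked points. Then $X_{3,4}$ is the cycle $(1\ 5\ \underline3\ 2\ \underline4)$. Exchanging $1$ and $3$ cuts it into $(\underline1\ 2\ \underline4)(3\ 5)$, which is isomorphic to $X_{1,5}=(\underline1\ 2\ \underline5)(3\ 4)$. Hence $\gamma_{1,5}\preccurlyeq\gamma_{3,4}$.

\begin{remark}
The statements in \cite{ABF24} are recovered by putting $(u,v)=(j,q+3-j+i)$ in (1) and $(u,v)=(q+2-j,j-i)$ in (2). Their Theorem 3.11 is the case $i=0$, and their Theorem 3.17 is the case $i\geq1$. We do not address their conjecture that these relations and the Bruhat relations generate $\preccurlyeq$.
\end{remark}

\section{Product Maps}\label{sec:prod}

\subsection{Background}

The Dieudonn\'e module of a product of abelian varieties is the direct sum of those of the factors. So the product map acts on strata by the map
\[\phi\colon\W(a,b)\times\W(a',b')\to\W(a+a',b+b'),\qquad N_{\phi(\gamma,\gamma')}\cong N_\gamma\oplus N_{\gamma'}.\]
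We compute $\phi$ by putting a standard order on a disjoint union of marked permutations. Sometimes two equal cycles must first be joined, which the following lemma allows.

\begin{lemma}\label{lem:splice}
Let $(x_1\cdots x_c)$ and $(y_1\cdots y_c)$ be distinct cycles of $X$ of odd length $c$, with $x_k$ marked if and only if $y_k$ is. Replacing them by the single cycle $(x_1\cdots x_c\,y_1\cdots y_c)$ does not change $N(X)$ up to isomorphism. In particular, $N(R_n)\cong N(R_1)^n$.
\end{lemma}

\begin{proof}
Swap $f_{x_k}$ with $f_{y_k}$ for odd $k$, and $e_{x_k}$ with $e_{y_k}$ for even $k$. In a relation \eqref{eq:module} linking the indices $k$ and $k+1\leq c$, both vectors are swapped or neither is. In a relation linking $c$ back to $1$, exactly one is. This gives the relations of the joined cycle. The case $c=1$ gives $N(R_2)\cong N(R_1)^2$, and $R_n$ is a union of copies of $R_1$ and $R_2$.
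\end{proof}

\subsection{The \texorpdfstring{$1\times1$}{1x1} Product}

Let $Z_c$ be a cycle $(x_1\cdots x_c)$ in which only $x_c$ is marked. On $Z_c\sqcup R_l$, the order
\[x_1<x_3<x_5<\cdots<R_l<\cdots<x_6<x_4<x_2\]
is standard, since $x_k\mapsto x_{k+1}$ reverses it and $x_c\mapsto x_1$. The marked point is in position $(c+1)/2$ from the left if $c$ is odd, and in position $c/2$ from the right if $c$ is even. For $\gamma_{\alpha+1}\in\W(m,1)$, Lemma~\ref{lem:standard} therefore gives
\begin{equation}\label{eq:braid}
N_{\gamma_{\alpha+1}}\cong N(Z_c\sqcup R_{m+1-c}),\qquad
c=\begin{cases}2\alpha+1&\text{if }\alpha\leq m/2,\\ 2(m+1-\alpha)&\text{if }\alpha>m/2.\end{cases}
\end{equation}
This is the braid decomposition of B\"ultel and Wedhorn \cite{BW}. The cases of the next theorem are exhaustive up to interchanging the two factors.

\begin{theorem}[{\cite[Theorem 4.10]{ABF24}}]\label{thm:1x1}
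Let $\gamma_{\alpha+1}\in\W(m,1)$ and $\gamma_{\beta+1}\in\W(n,1)$. Then $\phi(\gamma_{\alpha+1},\gamma_{\beta+1})=\gamma_{u,v}$, where $(u,v)$ is as follows.
\begin{enumerate}[label=(\Alph*)]
\item If $\alpha\leq m/2$ and $\beta\leq n/2$, it is $(2\beta+2,\ \alpha+\beta+2)$ for $\alpha>\beta$, and $(2\beta+1,\ 2\beta+2)$ for $\alpha=\beta$.
\item If $\alpha>m/2$, $\beta>n/2$ and $m-\alpha\leq n-\beta$, it is $(\alpha+\beta+1,\ 2\alpha+n-m+2)$.
\item If $\alpha>m/2$ and $\beta\leq n/2$, it is $(\beta+2+\mu,\ \alpha+n+2-\mu)$, where $\mu=\min\{\beta,m-\alpha\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:braid} and Lemma~\ref{lem:splice}, the direct sum is $N(Z_c\sqcup Z_d\sqcup R_l)$. Here $d$ is obtained from $(n,\beta)$ as $c$ is from $(m,\alpha)$, and there are $m+n+2$ points in all. Write $Z_d=(y_1\cdots y_d)$ and interleave the two cycles, omitting $x_k$ for $k>c$ and $y_k$ for $k>d$:
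\[x_1<y_1<x_3<y_3<\cdots<R_l<\cdots<y_4<x_4<y_2<x_2.\]
As before, $\sigma$ is decreasing on the unmarked points. The marked points $x_c$ and $y_d$ go to the first two points $x_1$ and $y_1$. So the order is standard provided $y_d<x_c$, and then $u$ and $v$ are the positions of $y_d$ and $x_c$.

(A) Here $c=2\alpha+1$ and $d=2\beta+1$. If $\alpha>\beta$, then $y_d<x_c$, in positions $2\beta+2$ and $(\alpha+1)+(\beta+1)$. If $\alpha=\beta$, then $x_c<y_c$, in positions $2\beta+1$ and $2\beta+2$. In that case we join the cycles by Lemma~\ref{lem:splice}. Now $x_c\mapsto y_1$ and $y_c\mapsto x_1$, so the same order is standard.

(B) Here $c\leq d$ are even, so $y_d<x_c$. Their positions from the right are $(c+d)/2$ and $c-1$. Subtracting these from $m+n+3$ gives $u$ and $v$.

(C) Here $c$ is even and $d$ is odd, so $y_d<x_c$. The points $\leq y_d$ are $\beta+1$ of the $y_k$ and $\mu+1$ of the $x_k$. The points $\geq x_c$ are $m+1-\alpha$ of the $x_k$ and $\mu$ of the $y_k$.
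\end{proof}

\subsection{The \texorpdfstring{$b\times0$}{bx0} Product}

The set $\W(n,0)$ has the single element $\mathrm{id}$, whose standard object is $N(R_n)$.

\begin{theorem}\label{thm:bx0}
For $\gamma_U\in\W(a,b)$ and $\mathrm{id}\in\W(n,0)$, we have $\phi(\gamma_U,\mathrm{id})=\gamma_{U^{+n}}$, with $U^{+n}$ as in \eqref{eq:shift}.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:insert} and~\ref{lem:splice}, both $N(X_U)\oplus N(R_n)$ and $N(X_{U^{+n}})$ are isomorphic to $N(Y)\oplus N(R_1)^{n+\epsilon}$.
\end{proof}

\begin{remark}
The case $b=2$ is \cite[Theorem 4.16]{ABF24}. There, each of $u$ and $v$ is increased by $n$ exactly when it exceeds the second smallest of $u$, $v$, $q-v+2$, $q-u+1$, where $q=a+2$. Since $u<v$ and $q-v+2\leq q-u+1$, this means $2u>q+1$ for $u$ and $2v>q+2$ for $v$, as in \eqref{eq:shift}.
\end{remark}

\section{The Forgetful Map}\label{sec:smv}

\subsection{Background}\label{sec:smvbackground}

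Dropping the $\mathcal O_K$-action gives a map from $\M(q-2,2)$ to the Siegel modular variety $\mathcal A_q$. On Dieudonn\'e modules it forgets the grading. We recall from \cite[3.6 and 4.6]{Moonen01} how the stratum of $\mathcal A_q$ is read off from the module $N$. A \textbf{final filtration} is a complete flag $W_\bullet$ in $N$ such that every $F(W_j)$ and every $V^{-1}(W_j)$ belongs to the flag. Such a flag refines the canonical filtration, and the function $\eta(j)=\dim(W_j\cap\ker F)$ does not depend on the refinement. The stratum is indexed by the permutation $\omega\in\mathfrak S_{2q}$ that maps the $q$ indices where $\eta$ jumps increasingly onto $[q]$, and is increasing on the other indices.

One has $\omega(j)+\omega(2q+1-j)=2q+1$. So $\omega$ is determined by the set $I=\{j\in[q]\mid\eta(j)=\eta(j-1)\}$, through
\begin{equation}\label{eq:omega}
\omega(j)=q+|I\cap[j]|\quad(j\in I),\qquad\omega(j)=j-|I\cap[j]|\quad(j\in[q]\setminus I).
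\end{equation}
We write $I_{u,v}$ for this set when $N=N(X_{u,v})$.

\subsection{Recognizing a Final Filtration}

Let $U=\{u,v\}$, and put $x_1=v$ and $x_2=u$, so that $Ff_{x_i}=e_i$ and $Vf_i=e_{x_i}$. Given $0\leq r_1\leq r_2\leq q-2$ and $0\leq s_1\leq s_2\leq q-2$, we list the basis of $N$ in two halves.
\begin{itemize}
\item The first half is $f_q<\dots<f_3$, with $e_1<e_2$ inserted so that $r_i$ of the $f$'s precede $e_i$.
\item The second half is $e_3<\dots<e_q$, with $f_2<f_1$ inserted so that $s_i$ of the $e$'s follow $f_i$.
\end{itemize}
Call the index $i=1$ \textbf{exceptional} if $u>1$ and $v=q$, and call $i=2$ exceptional if $u=q-1>2$.

\begin{lemma}\label{lem:final}
Suppose that $r_i=s_i=i$ for each exceptional $i$, and that each other $i\in\{1,2\}$ satisfies
\begin{equation}\label{eq:count}
r_i=\#\{z\notin U\mid e_z<f_{x_i}\},\qquad s_i=\#\{z\notin U\mid f_z>e_{x_i}\}.
\end{equation}
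Then $I_{u,v}$ is the set of positions in the first half held by $f_u$, $f_v$, or some $e_z$ with $z\notin U$.
\end{lemma}

\begin{proof}
Assume first that no index is exceptional. By \eqref{eq:module}, $F$ maps the chain $(e_z)_{z\notin U}$ increasingly onto $f_q<\dots<f_3$, maps $f_v<f_u$ onto $e_1<e_2$, and kills the other basis vectors. The equations for $r_i$ say that these two chains interleave as their images do. So $F$ maps the basis vectors it does not kill increasingly onto the first half. Likewise, $V$ kills the first half, maps $e_3<\dots<e_q$ increasingly onto $(f_z)_{z\notin U}$, and maps $f_2<f_1$ onto $e_u<e_v$. The equations for $s_i$ say that $V$ is increasing on the second half. Hence the spans of the initial segments form a final filtration, and $\eta$ jumps exactly at the vectors killed by $F$.

If $i$ is exceptional, then $i$ is unmarked and $\sigma_U$ swaps it with $x_i=q+1-i$. So the pair $(f_{x_i},e_i)$ is swapped by $F$ and killed by $V$, while the pair $(f_i,e_{x_i})$ is swapped by $V$ and killed by $F$. The pairs of the first kind begin the list, and those of the second kind end it. Choose $\zeta\in\ff_{p^2}\setminus\ff_p$ and replace each such pair $(g,g')$ by $(g+g',\ \zeta g+\zeta^pg')$. The new vectors are fixed by the operator that swapped the old ones. The argument above applies to the remaining vectors, so the conclusion is the same.
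\end{proof}

\subsection{Weyl Group Cosets}

Put $\delta=1$ if $2v\leq q+2$, and $\delta=0$ otherwise.

\begin{theorem}[{\cite[Theorem 5.2]{ABF24}}]\label{thm:siegel}
The forgetful map sends the stratum of $\gamma_{u,v}$ into the stratum of $\mathcal A_q$ given by \eqref{eq:omega} and the following set $I_{u,v}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l||l|l|}
\hline
(u,v)&I_{u,v}&(u,v)&I_{u,v}\\
\hline
u=1,\ v=2&\varnothing&u>2,\ v<q-1&\{3,\,4,\,q+3-v,\,q+3-u\}\\
u=1,\ v>2&\{q+2-v,\,q\}&u>2,\ v=q-1&\{2,\,3,\,4,\,q+3-u\}\\
u=2,\ v<q&\{2,\,q+2-v+\delta\}&2<u<q-1,\ v=q&\{1,\,2,\,4,\,q+3-u\}\\
u=2,\ v=q&\{1,\,2\}&2<u=q-1,\ v=q&\{1,\,2,\,3,\,4\}\\
\hline
\end{array}
\]
\end{theorem}

\begin{proof}
We give $r=(r_1,r_2)$ and $s=(s_1,s_2)$ satisfying Lemma~\ref{lem:final}. When $r=s$, interchanging the letters $e$ and $f$ reverses the list, so only the first equation of \eqref{eq:count} needs checking.

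For $u=1$, take $r=s=(0,q-2)$. The list is
\[e_1,\ f_q,\dots,f_3,\ e_2\ \mid\ f_2,\ e_3,\dots,e_q,\ f_1.\]
None of the $q-2$ vectors $e_z$ with $z\notin U$ precedes $f_v$, and all of them precede $f_u=f_1$. This is \eqref{eq:count}. The set $I_{u,v}$ is empty if $v=2$, and otherwise consists of the positions of $f_v$ and $e_2$.

For $u=2$, take $r=(1,\ q+1-v-\delta)$ and $s=(1,\ v-2)$. We have $e_z<f_2$ exactly for $z\leq q+2-v$, and $q+1-v-\delta$ of these $z$ are unmarked. For unmarked $z$, we have $f_z>e_2$ exactly when $z<v$, and there are $v-2$ such $z$. This is \eqref{eq:count} for $i=2$. If $v<q$, both sets in \eqref{eq:count} for $i=1$ equal $\{1\}$. If $v=q$, then $i=1$ is exceptional. Finally, $e_1$ is in position $2$, and $f_v$ is in position $q+2-v+\delta$ if $v<q$ and in position $1$ if $v=q$.

For $u>2$, take $r=s=(2,2)$ if $v<q-1$, and $r=s=(1,2)$ otherwise. The first half is, respectively,
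\[f_q,\ f_{q-1},\ e_1,\ e_2,\ f_{q-2},\dots,f_3\qquad\text{or}\qquad f_q,\ e_1,\ f_{q-1},\ e_2,\ f_{q-2},\dots,f_3.\]
If $x_i\leq q-2$, the $e$'s before $f_{x_i}$ are $e_1$ and $e_2$, and $r_i=2$. If $x_1=q-1$, the only one before $f_{x_1}$ is $e_1$, and $r_1=1$. In all other cases $i$ is exceptional. The set $I_{u,v}$ consists of the positions of $e_1$, $e_2$, $f_u$ and $f_v$, which gives the right half of the table.
\end{proof}

\begin{remark}
Substituting these sets into \eqref{eq:omega} gives the tables of \cite[Theorem 5.2]{ABF24}. (The ranges $4<i\leq q+3-u$ and $4<i\leq q+3-v$ printed there overlap the next line of their tables, and should exclude the upper endpoint.) For $u\neq2$, the orderings above are those found in \cite[Proposition 5.1]{ABF24}; Lemma~\ref{lem:final} replaces their derivation by a count.
\end{remark}

\end{document}
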